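# Traversable wormholes satisfying the dominant energy condition and static topological censorship in Lovelock gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider static traversable wormholes threaded by normal matter in Lovelock gravity of any order. For every dimension $n\ge5$, with $\Lambda=0$, any nonzero Gauss–Bonnet coefficient and arbitrary higher coefficients, we construct explicit smooth wormholes joining two copies of four-dimensional Minkowski space times a torus. They satisfy the null, weak, strong and dominant energy conditions everywhere. Unlike the direct-product wormholes of Kord Zangeneh, Lobo and Dehghani, they need no tuning of the Lovelock coefficients and have a positive Newton constant at infinity. Their gravitons have positive kinetic energy outside a small core. We then prove, without assuming any spatial symmetry, that such a core cannot be avoided. Every static wormhole that obeys the null energy condition and has ghost-free flat, Kaluza–Klein or anti-de Sitter ends contains a point where the graviton kinetic term degenerates. Unless the constraints also degenerate, it contains an open region of ghosts.

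## I. Introduction

A traversable wormhole joins two regions of spacetime through a throat that has no horizon. The modern study of these geometries began with Morris and Thorne [1], who found that in general relativity the matter at a static spherical throat violates the null energy condition (NEC). The result was later extended to throats without symmetry [2]. Its global form is topological censorship, which holds for asymptotically flat [3], anti-de Sitter (AdS) [4] and Kaluza–Klein [5] spacetimes.

In higher dimensions the natural extension of Einstein's theory is Lovelock gravity [6], where the higher curvature terms may take over the role of exotic matter. Normal matter near the throat was found in [7, 8]. Maeda and Nozawa [9] classified maximally symmetric Gauss–Bonnet throats and gave hyperbolic examples that respect the energy conditions everywhere. Vacuum wormholes exist for special couplings [10, 11], and electrovacuum ones have been built in five dimensions [12]. Asymptotically flat spherical solutions obeying the weak energy condition (WEC) everywhere were found numerically in [13, 14], for particular couplings of which at least one is negative. Casimir sources have been studied more recently [15].

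Wormholes with four large dimensions were obtained by Kord Zangeneh, Lobo and Dehghani [16], in third-order Lovelock gravity on $\mathcal M^4\times\mathcal K^{n-4}$ with $\mathcal K^{n-4}$ of nonzero constant curvature. After three constants of the theory are tuned, their field equations become

$$-\frac{8}{\Xi}\left(\tilde G_{ab}+\Lambda_{\rm eff}\,g_{ab}\right)=T_{ab},\qquad \Xi=2(n-5)(n-6)-(n-7)(n-8)>0, \tag{1}$$

where $\tilde G_{ab}$ is the Einstein tensor of $\mathcal M^4$. They found exact solutions that obey the WEC. However, Eq. (1) has a negative Newton constant, so the four-dimensional graviton is a ghost everywhere, including at infinity. This raises two questions. Can normal matter support a compactified wormhole between two healthy vacua? Can the wormhole be healthy throughout?

We answer the first question in the affirmative (Theorem 1). Our solutions obey the dominant and strong energy conditions as well as the WEC, and they exist even when all Lovelock coefficients are positive. The new ingredient is a varying size of the extra dimensions. It couples to the four-dimensional curvature much as the dilaton does in the wormholes of [17].

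We answer the second question in the negative for static spacetimes (Theorem 2). The closest earlier results are the no-go theorems of Rubakov [18] and of Evseev and Melichev [19] for Galileon and Horndeski theories, which include Kaluza–Klein reductions of Lovelock gravity [20]. Those theorems assume spherical symmetry and concern a single scalar field. Ours allows any Lovelock order, any dimension, any matter obeying the NEC and any spatial geometry. To our knowledge, no such theorem was previously available for Lovelock gravity.

The paper is organized as follows. Section II gives the static field equations and the graviton kinetic term. Section III introduces the wormhole metric, and Section IV establishes its properties. Section V treats general static wormholes, and Section VI summarizes the results.

## II. Lovelock gravity: Field equations

### A. Static spacetimes

The field equations in $n$ dimensions are

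$$-\sum_{s\ge0}\frac{\alpha_s}{2^{s+1}}\,\delta^{\mu a_1b_1\dots a_sb_s}_{\nu c_1d_1\dots c_sd_s}\,R^{c_1d_1}_{a_1b_1}\cdots R^{c_sd_s}_{a_sb_s}=T^\mu_\nu , \tag{2}$$

with $\alpha_0=-2\Lambda$ and $\alpha_1=1$. The generalized delta is a determinant of Kronecker deltas, so the sum is finite. The coefficients $\alpha_2$ and $\alpha_3$ are normalized as in [16].

Consider a static metric

$$ds^2=-A^2dt^2+g_{ij}dx^idx^j , \tag{3}$$

where $A>0$ and $g$ are smooth on a spatial manifold $\Sigma$. Its nonzero curvature components are those of $g$, together with $R^{tl}_{tk}=-\nabla^l\nabla_kA/A$. From the curvature of $g$ we build

$$P^{ij}_{kl}=\sum_{s\ge1}\frac{s\,\alpha_s}{2^{s-1}}\,\delta^{ij\,a_2b_2\dots a_sb_s}_{kl\,c_2d_2\dots c_sd_s}\,R^{c_2d_2}_{a_2b_2}\cdots R^{c_sd_s}_{a_sb_s}. \tag{4}$$

This standard tensor has the symmetries of the Riemann tensor. The Bianchi identity gives $\nabla_iP^{ij}_{kl}=0$.

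The energy density $\rho=-T^t_t$ is a polynomial in the curvature of $g$, with $\delta\rho=\frac14P^{ij}_{kl}\,\delta R^{kl}_{ij}$. In the spatial components of (2), a term contains at most one factor $R^{tl}_{tk}$. The terms with no such factor form the Lovelock tensor of $g$. Expanding the determinant in these terms, we find

$$N^i_j\equiv T^i_j+\rho\,\delta^i_j=\frac12P^{ik}_{lm}R^{lm}_{jk}+\frac1A\,P^{ik}_{jl}\,\nabla^l\nabla_kA . \tag{5}$$

Since $T_{ti}=0$, the NEC says exactly that $N_{ij}$ is positive semidefinite.

### B. The graviton kinetic term

On symmetric spatial tensors define

$$Q(h,h')=-P^{ij}_{kl}\,h^k_i\,h'^{\,l}_j . \tag{6}$$

If the slice is given an extrinsic curvature $K_{ij}$, the Gauss equation turns the Hamiltonian constraint into

$$\rho_{\rm matter}+\tfrac12Q(K,K)+O(K^4)=\rho[g].$$

Thus $\frac12Q(K,K)$ is the kinetic energy of the gravitational field. The form $Q$ is the Hessian of the Legendre transformation of [21], evaluated on the static background. In Einstein's theory it is the DeWitt form $Q_E(K,K)=|K|^2-(\operatorname{tr}K)^2$. This form is *Lorentzian*: it has one negative eigenvalue and all the others are positive.

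The gravitational part of the linearized momentum constraint is $\nabla_i(P^{ij}_{kl}K^l_j)$. For a short wave with wave vector $\xi\neq0$, the constraint therefore requires

$$Q(K,\xi\odot v)=0\quad\text{for all }v,\qquad \xi\odot v=\tfrac12(\xi\otimes v+v\otimes\xi). \tag{7}$$

The solution $K=\xi\otimes\xi$ is a change of slicing. We call a solution of (7) a *physical polarization* if it is not a multiple of $\xi\otimes\xi$. It is a *ghost* if $Q(K,K)<0$.

We also introduce

$$M_\xi(v)=P^{ij}_{kl}\,\xi_i\xi^kv_jv^l\quad(v\perp\xi),\qquad L^i_k=P^{ij}_{kj}. \tag{8}$$

The tensor $L$ is symmetric and divergence-free, and $L(\xi,\xi)$ is the trace of $M_\xi$. The symmetries of $P$ give

$$Q(\xi\otimes\xi,\xi\odot v)=0,\qquad Q(\xi\odot v,\xi\odot v)=\tfrac12M_\xi(v),\qquad Q(g,h)=-L^{ij}h_{ij}. \tag{9}$$

When $M_\xi$ is singular, the constraints (7) no longer fix the shift, and we say that the constraints degenerate. Three pointwise facts follow from (9).

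**(Q1)** *If $Q$ is Lorentzian, then $M_\xi>0$ for all $\xi$, and every physical polarization has positive kinetic energy.* Indeed, $\xi\otimes\xi$ is a nonzero null vector of $Q$. A vector orthogonal to it, and not proportional to it, has positive norm.

**(Q2)** *If $M_\xi>0$ and $Q$ has at least two negative eigenvalues, then there is a ghost with wave vector $\xi$.* Indeed, $Q$ is positive definite on the $(n-2)$-dimensional space $\{\xi\odot v: v\perp\xi\}$. The solutions of (7) are orthogonal to this space and have codimension at most $n-1$. Without a ghost, $Q$ would be nonnegative on the sum of the two spaces, which has codimension at most one.

**(Q3)** *If $M_\xi>0$ for all $\xi$ and $Q$ has at most one negative eigenvalue, then $L>0$, and $Q(h,h)\ge0$ whenever $L^{ij}h_{ij}=0$.* Indeed, $Q(g,g)=-\operatorname{tr}L<0$, and these $h$ form the orthogonal complement of $g$.

For the solutions of [16], $P^{ij}_{kl}=-(8/\Xi)\,\delta^{ij}_{kl}$ when all four indices belong to $\mathcal M^4$. Four-dimensional transverse traceless waves then have $Q(K,K)=-(8/\Xi)|K|^2$. These are the ghosts mentioned in the Introduction.

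## III. Wormhole solutions: Metric and field equations

Let $q=n-4\ge1$, $\Lambda=0$ and $\alpha_2\ne0$. We choose the unit of length so that $\beta\equiv4\alpha_2=\pm1$. The higher coefficients are arbitrary. We consider

$$ds^2=-e^{2c_t\Phi}dt^2+e^{-2\nu\Phi}\left[dx^2+r(x)^2d\Omega_2^2\right]+e^{2c_z\Phi}\sum_{a=1}^q dz_a^2 , \tag{10}$$

where $x\in\mathbb R$ and the $z_a$ parametrize a torus of any size. We set $\nu=c_t+qc_z$ and take

$$(c_t,c_z,\nu)=\begin{cases}(q+1,\,-1,\,1), & \alpha_2>0,\\ (1,\,1,\,q+1), & \alpha_2<0,\end{cases}\qquad\quad \Phi(x)=\frac\epsilon2\arctan^2x , \tag{11}$$

with $\epsilon>0$ small.

The bracket in (10) is a Morris–Thorne spatial metric with shape function $b(r)=r\,w(r)$, where

$$w(r)=\left(\frac{r_0}{r}\right)^{\epsilon^2}\zeta(r),\qquad 0<r_0<\tfrac14 . \tag{12}$$

Here $\zeta$ is smooth and nonincreasing, with $\zeta=1$ for $r\le\frac14$ and $\zeta=0$ for $r\ge1$. More precisely, $r(x)$ solves

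$$r''=-\tfrac12\frac{dw}{dr},\qquad r(0)=r_0,\qquad r'(0)=0, \tag{13}$$

where a prime denotes $d/dx$. It is smooth, even and convex, and it satisfies $r'^2=1-w$.

The curvature operator is diagonal in the natural orthonormal frame. Write the sectional curvatures as $e^{2\nu\Phi}\sigma_{\mu\lambda}$. Let $i,j$ run over $t,z_1,\dots,z_q$, with $c_i=c_t$ or $c_z$ accordingly, and put $\psi=w/r^2$. The warped-product formulas give

$$\begin{aligned}
\sigma_{\theta\varphi}&=\psi+2\nu\Phi'r'/r-\nu^2\Phi'^2, &\qquad \sigma_{xi}&=-c_i\left[\Phi''+(\nu+c_i)\Phi'^2\right],\\
\sigma_{x\theta}=\sigma_{x\varphi}&=-r''/r+\nu\Phi''+\nu\Phi'r'/r, &\qquad \sigma_{\theta i}=\sigma_{\varphi i}&=-c_i\Phi'\left(r'/r-\nu\Phi'\right),\\
\sigma_{ij}&=-c_ic_j\Phi'^2 .
\end{aligned} \tag{14}$$

An *$s$-matching* is a set of $s$ disjoint pairs of frame indices. Each $s$-matching occurs $s!\,4^s$ times in the sum (2). Hence the stress tensor is diagonal, with

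$$\rho=e^{2\nu\Phi}H_t,\qquad p_\mu=-e^{2\nu\Phi}H_\mu\quad(\mu\ne t), \tag{15}$$

where

$$H_\mu=\sum_{s\ge1}s!\,2^{s-1}\alpha_s\,e^{2(s-1)\nu\Phi}\sum_{\substack{s\text{-matchings}\\ \text{avoiding }\mu}}\ \prod_{\text{pairs}}\sigma . \tag{16}$$

The numerical coefficients of the first two orders are $1$ and $\beta$. As in [1, 16], these equations define the matter distribution, so (10) is an exact solution.

## IV. Physical properties of the wormhole solutions

We first fix $\epsilon$ and then take $r_0$ below a threshold that depends on $\epsilon$. The constants in the symbols $O(\cdot)$ depend only on $n$ and the $\alpha_s$. In particular, they are independent of $x$, $\epsilon$ and $r_0$. By reflection symmetry it is enough to consider $x\ge0$.

### A. Properties of the shape function

The areal radius is $R=e^{-\nu\Phi}r$. At $x=0$ we have $R'=0$ and

$$R''/R=\epsilon^2/(2r_0^2)-\nu\epsilon .$$

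This is positive for small $r_0$, so $x=0$ is a throat that flares out.

We need two further properties. The first is that $x-r\to0$ uniformly as $r_0\to0$. Indeed, $x=\int_{r_0}^r(1-w)^{-1/2}dr$ gives

$$|x-r|\le r_0+r_0\int_1^{1/r_0}\left[(1-y^{-\epsilon^2})^{-1/2}-1\right]dy .$$

The integrand is integrable at $y=1$ and tends to zero at infinity, so the right side tends to zero. We take $r_0$ small enough that $|x-r|\le\frac18$.

The second property is

$$x\,r'/r\le3\qquad\text{for } r\le\tfrac14 . \tag{17}$$

To see this, put $\tau=\ln(r/r_0)$. The function $r'^2=1-e^{-\epsilon^2\tau}$ is concave in $\tau$ and vanishes at $\tau=0$. Hence $r'(\tau)/r'(\tilde\tau)\le\sqrt{\tau/\tilde\tau}$ for $\tilde\tau\le\tau$. Splitting the integral at $\tau/2$, we obtain

$$\frac{xr'}{r}\le\int_0^\tau e^{\tilde\tau-\tau}\sqrt{\tau/\tilde\tau}\;d\tilde\tau\le\sqrt2\,\tau e^{-\tau/2}+\sqrt2<3 .$$

Now define

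$$\omega=\psi+(1+x^2)^{-2},\qquad \Delta\Phi=\Phi''+2\Phi'r'/r ,$$

and note that

$$\Phi'=\frac{\epsilon\arctan x}{1+x^2},\qquad \Phi''=\frac{\epsilon\,(1-2x\arctan x)}{(1+x^2)^2}.$$

We claim that the following estimates hold for all $x$:

$$|\Phi''|+|\Phi'r'/r|=O\!\left(\epsilon(1+x^2)^{-3/2}\right),\qquad \Phi'^2=O(\epsilon^2\omega),\qquad r''/r=O(\epsilon^2\omega), \tag{18}$$

$$\Delta\Phi\ge\frac{\epsilon}{3}(1+x^2)^{-2},\qquad \psi\,\Phi''\ge\frac\epsilon3\psi-O(\epsilon^2\omega). \tag{19}$$

The bounds on $|\Phi''|$ and $\Phi'^2$ are immediate. For the others we distinguish two regions.

*Inner region, $r\le\frac14$.* Here $x\le\frac12$, so $\Phi''\ge\epsilon/3$. Since $0\le\Phi'\le\epsilon x$, Eq. (17) gives $0\le\Phi'r'/r\le3\epsilon$. Equation (13) gives $r''/r=\epsilon^2\psi/2$. These facts prove (18) and (19).

*Outer region, $r\ge\frac14$.* Here $r$, $x$ and $(1+x^2)^{1/2}$ are comparable, which gives the bound on $\Phi'r'/r$. The functions $\psi$, $r''$ and $1-r'$ vanish for $r\ge1$ and tend to zero uniformly as $r_0\to0$. For small $r_0$, both $\psi$ and $r''/r$ are therefore at most $\epsilon^2(1+x^2)^{-2}$. Moreover, $r'/r-1/x=o(1)\,(1+x^2)^{-1}$ uniformly as $r_0\to0$. It follows that

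$$\Delta\Phi=\frac{\epsilon}{(1+x^2)^2}\left[1+\frac{2\arctan x}{x}+o(1)\right].$$

This completes the proof of (18) and (19).

### B. Energy conditions

We now insert (14) into (16). Apart from the terms $\psi$ and $r''/r$, every term in (14) is $O(\epsilon(1+x^2)^{-3/2})$, and we call such terms small.

The pairs $\theta\varphi$, $x\theta$ and $x\varphi$ overlap one another, so a matching contains at most one of them. Consequently each product in (16) has at most one factor $\psi$ or $r''/r$. By (18), a product is $O(\epsilon^2\omega)$ if it contains $r''/r$, or $\Phi'^2$, or two small factors. This disposes of every term with $s\ge3$.

Since $e^{2\nu\Phi}=1+O(\epsilon)$, the only surviving terms with $s=2$ are $-\beta c_i\psi\Phi''$. They come from the matchings $\{\theta\varphi,\,xi\}$. Using $\sum_ic_i=\nu$, we obtain

$$H_i=\psi+(\nu+c_i)\,\Delta\Phi-\beta(\nu-c_i)\,\psi\Phi''+O(\epsilon^2\omega),$$

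$$H_x=\psi+O(\epsilon^2\omega),\qquad H_\theta=H_\varphi=O(\epsilon^2\omega).$$

Let a hat denote division by $e^{2\nu\Phi}$. For both choices in (11) we have $\nu+c_t=q+2$ and $\beta(\nu-c_t)=-q$. Therefore

$$\hat\rho=\psi+D+O(\epsilon^2\omega),\qquad \hat p_x=-\psi+O(\epsilon^2\omega),\qquad \hat p_\theta=O(\epsilon^2\omega), \tag{20}$$

where, by (19),

$$D\equiv(q+2)\,\Delta\Phi+q\,\psi\Phi''\ \ge\ \frac\epsilon3\,\omega-O(\epsilon^2\omega). \tag{21}$$

For small $\epsilon$, Eqs. (20) and (21) give

$$\rho>|p_x|+2|p_\theta|\qquad\text{everywhere}. \tag{22}$$

It remains to examine the internal pressure.

1. For $\alpha_2<0$ we have $c_t=c_z$, so $H_t=H_z$ and $p_z=-\rho$ exactly.
2. For $\alpha_2>0$ we have $\hat p_z=-\psi(1-2\Phi'')+O(\epsilon^2\omega)$. For small $\epsilon$ the factor $1-2\Phi''$ is positive, so $\hat\rho-|\hat p_z|\ge D+2\psi\Phi''-O(\epsilon^2\omega)$. This is positive by (19) and (21).

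In both cases $\rho\ge|p_\mu|$ for every $\mu$. This is the dominant energy condition, which implies the WEC and the NEC. The $n$-dimensional strong energy condition requires one further inequality, and it follows from (22):

$$(n-3)\rho+\sum_\mu p_\mu=(\rho+p_x+2p_\theta)+q\,(\rho+p_z)>0 .$$

The mechanism is visible at the throat. Flaring out contributes $-\epsilon^2\psi$ to $\hat\rho+\hat p_x$. The varying torus contributes the larger amount $q\epsilon\psi$ through the Gauss–Bonnet term.

### C. Asymptotic behavior and gravitons

Since $\Phi$ is bounded, there is no horizon and the spatial metric is complete. Conservation of energy bounds the spatial speed along any geodesic, so the spacetime is geodesically complete.

As $|x|\to\infty$ we have $\Phi=\Phi_\infty-\pi\epsilon/(2|x|)+O(x^{-2})$. After constant rescalings, each end approaches Minkowski space times $T^q$. In this vacuum $Q=Q_E$ and the four-dimensional Newton constant is positive. The distant field is attractive because $c_t>0$, and the total energy of the matter is finite because $\rho=O(x^{-4})$.

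Wherever $\psi\le1$, all sectional curvatures are $O(\epsilon+\psi)$, and hence $Q=Q_E+O(\epsilon+\psi)$. For small $\epsilon$, the form $Q$ is therefore Lorentzian wherever $\psi$ lies below a fixed constant. By (12), this holds outside a core of radius $O\big(r_0^{\epsilon^2/(2+\epsilon^2)}\big)$. Together with (Q1), we have proved the following.

**Theorem 1.** *Consider any Lovelock theory with $n\ge5$, $\Lambda=0$ and $\alpha_2\neq0$. For every sufficiently small $\epsilon>0$, and every sufficiently small $r_0$ depending on $\epsilon$, the metric (10)–(13) is a smooth, geodesically complete traversable wormhole. Both ends approach four-dimensional Minkowski space times $T^{n-4}$. The matter satisfies the null, weak, strong and dominant energy conditions everywhere. All physical polarizations have positive kinetic energy outside a core whose radius tends to zero with $r_0$.*

## V. General static wormholes: Absence of ghost-free solutions

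### A. Asymptotic conditions

We return to the general metric (3), with arbitrary $\alpha_s$ and $\Lambda$ and with $n\ge4$. Let $\Sigma$ be connected and without boundary. We assume that it is the union of a compact set and a finite, nonzero number of disjoint connected ends $E$, each of one of the following types.

* **Flat or Kaluza–Klein type.** Here $E=\{y\in\mathbb R^m:|y|\ge1\}\times\mathcal K$, where $m\ge3$ and $\mathcal K$ is a closed manifold or a point. The metric $g$ is uniformly equivalent to the product metric, and $A$ lies between positive constants.
* **AdS type.** Here $E$ is foliated by compact level sets of $A$, with $A_0\le A<\infty$, and $|\nabla\ln A|$ lies between positive constants. In addition, for some constant $\kappa>1$,

$$A\,L^{ij}\nabla_i\nabla_jA\ge\kappa\,L(\nabla A,\nabla A). \tag{23}$$

On ${\rm AdS}_{m+1}\times\mathcal K$, both $L$ and $\nabla\nabla A$ are isotropic along the hyperbolic factor, and the ratio $A\,L^{ij}\nabla_i\nabla_jA/L(\nabla A,\nabla A)$ tends to $m$. Thus (23) holds far out on asymptotically AdS ends with $m\ge2$ and $L>0$. After shrinking the ends, we may use the same $A_0$ for all of them.

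We call an end *ghost-free* if $Q$, expressed in orthonormal frames, stays in a compact set of Lorentzian forms there. This holds, for example, far out on any end where the curvature tends to zero.

We say that $\Sigma$ *contains a wormhole* if it has more than one end, or if $\pi_1(E)\to\pi_1(\Sigma)$ is not onto. The second case includes a handle joining two parts of the same universe.

**Theorem 2.** *Suppose that a static solution of (2) obeys the NEC, has ghost-free ends and contains a wormhole. Then:*

*(i) $Q$ is degenerate at some point, where a physical polarization has zero kinetic energy;*

*(ii) either the constraints degenerate at some point, or there is an open region in which every wave vector carries a ghost.*

Statement (i) follows from (ii). If $Q$ were nowhere degenerate, it would be Lorentzian on all of $\Sigma$ by continuity, and (Q1) would exclude both alternatives in (ii). At a degenerate point, a nonzero element of the kernel of $Q$ solves (7) for every $\xi$, and it is a physical polarization for almost every $\xi$.

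To prove (ii), suppose that both alternatives fail. By (Q1), $M_\xi>0$ on the ends. Since $M_\xi$ is never singular, it is positive everywhere. The set where $Q$ has two or more negative eigenvalues is open, so by (Q2) it is empty. Then (Q3) gives, at every point,

$$L>0,\qquad Q(h,h)\ge0\quad\text{whenever } L^{ij}h_{ij}=0 . \tag{24}$$

By compactness and the assumption on the ends, $Q$ is bounded and $L$ is uniformly positive. In the next three subsections we derive a contradiction.

### B. A divergence identity

For any smooth function $u$, define

$$Y_i=A^2\nabla_iu,\qquad S_{ij}=A^{-1}\nabla_{(i}Y_{j)},\qquad \pi^i_k=P^{ij}_{kl}S^l_j .$$

The tensor $\pi$ is symmetric, and $\pi^{ij}h_{ij}=-Q(S,h)$.

With $f=Au$ we have $S_{ij}=\nabla_i\nabla_jf-u\nabla_i\nabla_jA$. We use the vanishing divergence of $P$, its antisymmetry in $i,j$, and the commutator $[\nabla_i,\nabla_j]\nabla^lf=R^{lm}_{ij}\nabla_mf$. These give

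$$\begin{aligned}
\nabla_i\pi^i_k&=\tfrac12P^{ij}_{kl}R^{lm}_{ij}\left(\nabla_mf-u\nabla_mA\right)-P^{ij}_{kl}\,\nabla_iu\,\nabla_j\nabla^lA\\
&=-A\,N^i_k\,\nabla_iu .
\end{aligned}$$

The last step uses $\nabla f-u\nabla A=A\nabla u$ and Eq. (5). Contracting with $Y^k$, we arrive at

$$\nabla_i\left(\pi^{ik}Y_k\right)=-A\,Q(S,S)-A^3N(\nabla u,\nabla u). \tag{25}$$

For Einstein's theory, (25) is the weighted Reilly identity of Li and Xia [22]. Bi and Hu [23] recently obtained an analogue for hypersurfaces of hyperbolic space, with a divergence-free tensor built from the second fundamental form, and combined it with a similar sign condition. Here the relevant tensor is $P$, and the curvature term is exactly the NEC tensor of the matter.

Since $L$ is divergence-free, the condition $L^{ij}S_{ij}=0$ is the elliptic equation

$$\nabla_i\left(A^2L^{ij}\nabla_ju\right)=0 . \tag{26}$$

For its solutions, (24) and the NEC make both terms on the right of (25) nonpositive.

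### C. A solution that separates the ends

We follow the classical strategy of detecting ends by harmonic functions [24]. Choose an end $E$, and pass to the covering space $\tilde\Sigma$ associated with the image of $\pi_1(E)$ in $\pi_1(\Sigma)$. It is complete and contains an isometric copy $E_0$ of $E$. Because $\Sigma$ contains a wormhole, the preimage of the ends has at least one further component $E_1$. All the uniform bounds hold on $\tilde\Sigma$ as well.

Write $\|v\|^2=\int A^2L(\nabla v,\nabla v)$. On a lifted end, define

$$[v]^2=\int\frac{v^2}{|y|^2}\quad\text{(flat type)},\qquad [v]^2=\int L(\nabla A,\nabla A)\,v^2\quad\text{(AdS type)} .$$

For compactly supported Lipschitz functions $v$, which need not vanish on the inner boundary of the end, we claim that

$$[v]\le C\|v\|,\qquad\text{whereas}\qquad [1]=\infty . \tag{27}$$

For the flat type, the first statement is the one-dimensional Hardy inequality along radial rays, valid for $m\ge3$. The second is immediate.

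For the AdS type, (23) gives

$$\nabla_i(AL^{ij}\nabla_jA)\ge(1+\kappa)\,L(\nabla A,\nabla A).$$

Multiply by $v^2$ and integrate by parts. The inner boundary term is nonpositive, so $(1+\kappa)[v]^2\le2[v]\,\|v\|$. Thus (27) holds with $C=\vartheta\equiv2/(1+\kappa)<1$. The same divergence inequality shows that the positive flux $F(A)$ of $AL^{ij}\nabla_jA$ through the level sets is increasing. Hence $[1]^2=\int F(A)\,dA/A=\infty$.

Choose a smooth function $0\le\eta\le1$ that equals $1$ on $E_0$ and vanishes outside $E_0$ and a compact collar of it. In particular, $\eta=0$ on all the other lifted ends. Exhaust $\tilde\Sigma$ by smooth compact domains. On the $j$th domain, let $u_j$ solve (26) with boundary values $\eta$, and extend it by $\eta$ outside.

The maximum principle gives $0\le u_j\le1$, and the Dirichlet principle gives $\|u_j\|\le\|\eta\|$. Thus $v_j=u_j-\eta$ has compact support and $\|v_j\|\le2\|\eta\|$. By interior elliptic estimates, a subsequence of the $u_j$ converges smoothly on compact sets to a solution $u$. Fatou's lemma and (27) give

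$$\|u\|<\infty,\qquad [1-u]_{E_0}<\infty,\qquad [u]_{E_1}<\infty . \tag{28}$$

Since $[1]=\infty$ on both ends, $u$ is not constant. The strong maximum principle then gives $u<1$ everywhere.

We also need

$$\int_{\tilde\Sigma}|Y|^2<\infty . \tag{29}$$

Away from the AdS-type ends $A$ is bounded, so the integral over that part is finite by (28). On the union of the lifted AdS-type ends we use an Agmon-type estimate. Put $\phi=A-A_0$ there and $\phi=0$ elsewhere. Testing the equation for $u_j$ with $\phi^2v_j$ gives $\|\phi v_j\|=[Av_j]$, where the bracket is taken over this union. Therefore

$$\|\phi v_j\|\le[\phi v_j]+A_0[v_j]\le\vartheta\,\|\phi v_j\|+A_0[v_j].$$

Since $\vartheta<1$, the norms $\|\phi v_j\|$ are bounded uniformly in $j$. From $\phi\nabla v_j=\nabla(\phi v_j)-v_j\nabla A$ we then obtain

$$\int A^2\phi^2L(\nabla v_j,\nabla v_j)\le4\|\phi v_j\|^2 .$$

Passing to the limit and using (28) proves (29).

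### D. Completion of the proof

We first show that $Q(S,S)=0$. By (26), $S$ is $Q$-orthogonal to $g$. On the orthogonal complement of $g$ the form $Q$ is semidefinite, so the Cauchy–Schwarz inequality applies there. The projection onto this complement is uniformly bounded, because $Q$ is bounded and $\operatorname{tr}L$ is bounded below. It follows that $|\pi|^2\le C\,Q(S,S)$.

By completeness, there are compactly supported Lipschitz cutoffs $\chi_j$ increasing to $1$, with $|\nabla\chi_j|\le1/j$. Multiply (25) by $\chi_j^2$ and integrate. The NEC gives

$$I_j\equiv\int\chi_j^2A\,Q(S,S)\le2\int\chi_j\,|\pi|\,|Y|\,|\nabla\chi_j|\le\frac Cj\,I_j^{1/2}\left(\int\frac{|Y|^2}{A}\right)^{1/2}.$$

The last integral is finite by (29), since $A$ is bounded below. Hence $I_j\to0$, and $Q(S,S)=0$ everywhere.

On $E_0$ the form $Q$ is Lorentzian, so it is positive definite on the orthogonal complement of $g$. Thus $S=0$ on $E_0$, which means that $Y$ is a Killing field there. In particular, $\nabla\cdot Y=0$ and $Y\cdot\nabla|Y|^2=0$. The vector field

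$$Z=\frac{|Y|^2}{1+|Y|^2}\,Y$$

is therefore divergence-free on $E_0$. It is also integrable, because $|Z|\le|Y|^2$.

Let $u_*<1$ be the maximum of $u$ on the compact boundary of $E_0$, and put $u_+=\max(u-u_*,0)$. This function is bounded and vanishes on that boundary, so

$$\int_{E_0}\chi_j\,Z\cdot\nabla u_+=-\int_{E_0}u_+\,Z\cdot\nabla\chi_j\longrightarrow0 .$$

Where $u>u_*$, we have

$$Z\cdot\nabla u_+=\frac{|Y|^4}{A^2(1+|Y|^2)}\ge0 .$$

Hence $\nabla u_+=0$ almost everywhere, and $u_+=0$ on the connected set $E_0$. This gives $1-u\ge1-u_*>0$ throughout $E_0$, so $[1-u]_{E_0}=\infty$. That contradicts (28), and Theorem 2 is proved.

## VI. Summary and Discussion

We have constructed wormholes with four large dimensions that satisfy the null, weak, strong and dominant energy conditions in every Lovelock theory with $n\ge5$, $\Lambda=0$ and $\alpha_2\neq0$. Compared with [16], the energy conditions are stronger, the coefficients are free, and the Newton constant at infinity is positive. The gravitational pathology, which there fills the whole spacetime, is confined here to a small core.

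The construction has costs. The internal space is flat, and the matter exerts a pressure along it, whereas that pressure vanishes in [16]. The throat is much smaller than $\sqrt{|\alpha_2|}$. As in [16], the stress tensor is read off from the geometry and is not derived from a matter Lagrangian.

Theorem 2 shows that the core cannot be removed by changing the couplings, the matter or the shape of the throat. Equivalently, topological censorship holds for static Lovelock spacetimes with ghost-free ends whenever the NEC holds and $Q$ is nondegenerate.

One consequence is that no such wormhole lies in the weakly coupled regime. The eigenvalues of $Q_E$ are $1$ and $2-n$, so $Q-Q_E$ has operator norm at least $1$ at a degenerate point. At that point Eq. (4) requires

$$\sum_{s\ge2}|\alpha_s|\,|{\rm Riem}(g)|^{s-1}\ge c_n ,$$

with $c_n>0$ depending only on the dimension. Thus the higher curvature terms cannot be small corrections everywhere.

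Theorem 2 concerns smooth static metrics with minimally coupled matter. It does not cover thin shells, torsion, or rotating and evolving wormholes. The rotating case is a natural next step, but it needs a new idea, since the identity (25) relies on the absence of mixed curvature components.
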